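\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{\S\ref{#1}}

\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\GS}{G\text{--}\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
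\newcommand{\xla}{\xleftarrow}

\begin{document}

\title[Tate vanishing via the diagonal]{Tate vanishing and periodic splitting via the diagonal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kuhn: Tate spectra of finite groups vanish $T(n)$--locally, and the Goodwillie tower of any functor from spectra to spectra splits $T(n)$--locally.

Comparing a map of spaces with its $G$--fold smash power shows that a $v_n$--self map has an iterate which can be made $G$--equivariant in such a way that it annihilates an Euler class. Since the self map acts invertibly on local spectra, Tate vanishing follows by induction on the order of $G$. The splitting then follows from an adjunction.

The argument treats all finite groups and all primes at once. It does not use the Bousfield--Kuhn functor, the Kahn--Priddy theorem, the Segal conjecture, or products on Tate spectra.
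\end{abstract}

\maketitle

\section{Introduction and main results} \label{introduction}

Chromatic homotopy theory filters spectra by height, and Goodwillie calculus filters functors by degree. In 2003, N.~Kuhn \cite{kuhn} discovered that the second filtration splits when it is viewed in a single periodic layer of the first, and he traced this to the vanishing of Tate spectra. His proof of the vanishing, and the shorter one found later by D.~Clausen and A.~Mathew \cite{cm}, rest on the fact that periodic localization factors through $\Oinfty$. Here we show that one can instead work directly with a single periodic self map.

Fix a prime $p$ and an integer $n \geq 1$. Let $V$ be a $p$--local finite spectrum of type $n$, and let $v: \Sigma^k V \ra V$ be any $v_n$--self map \cite{hs}. Thus $k>0$, the map $K(n)_*(v)$ is an isomorphism, and $K(i)_*(v)$ is nilpotent for $i \neq n$. Write $T(n)$ for the telescope of $v$, and $L$ for Bousfield localization with respect to $T(n)_*$.

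Let $\Sp$ be the category of spectra. A homotopy functor $F: \Sp \ra \Sp$ has a Goodwillie tower $\{P_dF\}$, in which $P_dF$ is $d$--excisive \cite{goodwillie}. We write $D_dF$ for the fiber of $P_dF \ra P_{d-1}F$, and $D_0F = P_0F$. The first theorem is \cite[Thm.~1.1]{kuhn}, with a uniqueness statement added.

\begin{thm} \label{splitting theorem}
For every homotopy functor $F: \Sp \ra \Sp$ and every $d \geq 1$, the natural transformation $LP_dF \ra LP_{d-1}F$ has a section. The space of such sections is contractible.
\end{thm}

By induction on $d$, one gets a natural decomposition of filtered spectra
$$ LP_dF(X) \simeq \prod_{c=0}^d LD_cF(X).$$

For a finite group $G$, let $\GS$ be the category of spectra with $G$--action. The Tate spectrum $t_G(Y)$ of $Y \in \GS$ is the cofiber of the norm map $N(Y): Y_{hG} \ra Y^{hG}$. The second theorem is \cite[Thm.~1.5]{kuhn} when $Y$ is the local sphere $LS$ with trivial action. Its corollaries are \cite[Cors.~1.6, 1.7]{kuhn}.

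\begin{thm} \label{Tate theorem}
If $G$ is a finite group and $Y \in \GS$ is $T(n)$--local, then $Lt_G(Y) \simeq *$.
\end{thm}

\begin{cor} \label{telescope cor}
For every finite group $G$, $t_G(T(n)) \simeq *$.
\end{cor}

\begin{cor} \label{norm cor}
For all $Y \in \GS$, there is a natural equivalence $L(Y_{hG}) \simeq (LY)^{hG}$, and $LN(Y)$ has a natural left inverse.
\end{cor}

The proofs rest on three propositions, none of which involves $p$ or $n$. Let $W_m = (S^m)^{\sm G}$ be the smash product of copies of $S^m$ indexed by $G$, with $G$ permuting the factors, and let
$$ \delta_m: S^m \ra W_m$$
be the diagonal. (Up to suspension, this is the $m$th power of the Euler class of the reduced regular representation.) The first proposition is the main point.

\begin{prop} \label{diagonal prop}
Let $G$ be a nontrivial finite group, $U$ a finite spectrum, and $u: \Sigma^k U \ra U$ a map with $k>0$. Give $U$ the trivial action. For some $j,m \geq 1$, there is a map $w: \Sigma^{jk}U \ra U$ in $\GS$ whose underlying map is $u^j$, and for which $\delta_m \sm w$ is null in $\GS$.
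\end{prop}

Note that a map in $\GS$ between spectra with trivial action is a family of maps parametrized by $BG$. The family $w$ need not be constant.

\begin{prop} \label{Tate prop}
Let $G$ be a finite group, $U$ a finite spectrum, and $u: \Sigma^k U \ra U$ a map with $k>0$. If $Y \in \GS$ and $u \sm 1_Y$ is an equivalence, then $U \sm t_G(Y) \simeq *$.
\end{prop}

The last proposition carries us from \thmref{Tate theorem} to \thmref{splitting theorem}. Let $\Delta: \Sp \ra \Sp^d$ be the diagonal functor, and let $\Nat$ denote the spectrum of natural transformations. A functor $M: \Sp^d \ra \Sp$ is \emph{reduced} if $M(X_1, \dots, X_d) \simeq *$ whenever some $X_i \simeq *$.

\begin{prop} \label{functor prop}
If $P: \Sp \ra \Sp$ is $(d-1)$--excisive and $M: \Sp^d \ra \Sp$ is reduced, then $\Nat(P, M\Delta) \simeq *$.
\end{prop}

We now compare this with earlier work.

Before \cite{kuhn}, M.~Mahowald and P.~Shick \cite{ms} had proved \corref{telescope cor} for $G = \Z/2$, and the $K(n)$--local theory had been developed by J.~Greenlees, M.~Hovey, and H.~Sadofsky \cite{gs, hovsad}. Kuhn reduces \thmref{Tate theorem} to the case $G = \Z/p$, $Y = LS$, using products on Tate spectra and induction theory for Mackey functors. He settles that case with the Bousfield--Kuhn functor \cite{kuhn89, bousfield}, the Goodwillie tower of $\Sinfty \Oinfty$, the Segal conjecture for $\Z/p$, and a homology calculation. The simplest proof that we know in the literature is that of Clausen and Mathew \cite{cm}. They keep the reduction and the Bousfield--Kuhn functor, and replace the other ingredients by the Kahn--Priddy theorem. The proof below needs none of these. Its one chromatic input is the standard fact that $v$ acts invertibly on $T(n)$--local spectra (\lemref{invertible lemma}), which also underlies the Bousfield--Kuhn functor.

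The idea of comparing a stable map with its equivariant power is old. It is the basis of G.~Segal's proof of the Kahn--Priddy theorem \cite{segal}, of the equivariant versions of that proof in \cite{crabb, ai}, and of J.~Jones's bound on root invariants \cite{jones, miller}. W.~Balderrama \cite{balderrama} has recently recast it in terms of norms and extended it to smashing localizations. When $G = \Z/p$, our proof of \propref{diagonal prop} is an elementary form of this argument. What appears to be new is to apply the comparison to the self map itself, and for an arbitrary group. One then needs only one map of finite complexes, rather than a splitting of infinite loop spaces and a functor to make that splitting stable.

The induction over subgroups in \secref{Tate section} follows a familiar pattern; see \cite{mnn}. For type $n$ complexes, thick subcategory statements like the one proved there were known as consequences of Kuhn's theorem, by an argument of Mathew \cite[Appendix B]{heuts}. We claim no new idea in the passage to \thmref{splitting theorem}. It is a streamlined version of Kuhn's use of R.~McCarthy's dual calculus \cite{mccarthy}, and related arguments appear in \cite[\S 7]{kuhn07} and \cite{glasman}.

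Propositions \ref{diagonal prop} and \ref{Tate prop} are proved in \secref{diagonal section} and \secref{Tate section}, and \thmref{Tate theorem} and its corollaries in \secref{Tate thm section}. \propref{functor prop} is proved in \secref{polynomial section}, and \thmref{splitting theorem} in \secref{splitting section}.

Our conventions are as follows. We regard $\Sp$ as an $\infty$--category, and $\GS$ as the $\infty$--category of functors $BG \ra \Sp$. In particular, \emph{a map in $\GS$ is an equivalence as soon as its underlying map is one}. Spectra have trivial action unless another is specified, smash products have the diagonal action, and we omit $\Sinfty$ when viewing a pointed $G$--CW complex as an object of $\GS$. The dual of a finite spectrum $U$ is $U^{\vee}$. Spectra of natural transformations are formed in a larger universe. In \secref{formula subsection} we check that our section is also natural in the point set sense of \cite{kuhn}.

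\section{The diagonal map and \propref{diagonal prop}} \label{diagonal section}

Since $k>0$, we can choose $j \geq 1$ so large that $\Sigma^{jk} U \sm U^{\vee}$ is the suspension spectrum of a finite pointed complex $A$ which is itself a suspension. Let $x: A \ra S$ be the stable map adjoint to $u^j$. Since $A$ is finite, there is an $m \geq 1$ such that $1_{S^m} \sm x$ is represented by a map of spaces
$$ f: S^m \sm A \ra S^m.$$

Write $W = W_m$ and $\delta = \delta_m$. Applying $f$ in each coordinate defines a $G$--map of spaces
$$ g: W \sm A \ra W, \qquad g\big((s_{\gamma})_{\gamma \in G}, a\big) = \big(f(s_{\gamma},a)\big)_{\gamma \in G}.$$
It has two properties.

\medskip

\noindent (1) \ $g \circ (\delta \sm 1_A) = \delta \circ f$. This is clear from the formula.

\medskip

\noindent (2) \ The underlying map of $g$ is null. Indeed, $g$ is the composite
$$ W \sm A \xra{1 \sm \text{diagonal}} W \sm A^{\sm G} = (S^m \sm A)^{\sm G} \xra{f^{\sm G}} W.$$
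As $A$ is a suspension, its diagonal has the diagonal $S^1 \ra S^{|G|}$ as a smash factor, and this is nonequivariantly null because $|G| \geq 2$.

\medskip

Now pass to $\GS$. There $W$ is invertible under smash product, since its underlying spectrum is a sphere. Hence $g \simeq 1_W \sm y$ for some map $y: A \ra S$ in $\GS$. By (2), the underlying map of $y$ is null. By (1), in $\GS$ we have
$$ \delta \sm y \simeq (1_W \sm y) \circ (\delta \sm 1_A) \simeq \delta \circ (1_{S^m} \sm x) \simeq \delta \sm x.$$
So $x-y$ is a map in $\GS$ with underlying map $x$, and $\delta \sm (x-y)$ is null. Let $w$ be its adjoint, that is, the composite
$$ \Sigma^{jk}U \xra{1 \sm \text{coevaluation}} \Sigma^{jk}U \sm U^{\vee} \sm U \xra{(x-y) \sm 1} U.$$
The underlying map of $w$ is $u^j$, and $\delta \sm w$ is null. This proves \propref{diagonal prop}. \qed

\section{Tate spectra and \propref{Tate prop}} \label{Tate section}

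We use only two properties of $t_G$: it is an exact functor, and it vanishes on the induced objects $G_+ \sm Z$, $Z \in \Sp$ \cite[\S I.3]{ns}. Let $\NN_G$ be the thick subcategory of $\GS$ generated by these objects. Then $t_G$ vanishes on $\NN_G$. Exactness also gives $U \sm t_G(Y) \simeq t_G(U \sm Y)$, as $U$ is finite. Thus \propref{Tate prop} follows from the next lemma.

\begin{lem} \label{thick lemma}
Under the hypotheses of \propref{Tate prop}, $U \sm Y \in \NN_G$.
\end{lem}

\begin{proof}
We induct on $|G|$. There is nothing to prove for the trivial group, so suppose that $G$ is nontrivial, and take $w$ and $\delta: S^m \ra W$ from \propref{diagonal prop}. The composite
$$ S^m \sm \Sigma^{jk} U \sm Y \xra{1 \sm w \sm 1} S^m \sm U \sm Y \xra{\delta \sm 1 \sm 1} W \sm U \sm Y$$
is null in $\GS$. The first map is an equivalence in $\GS$, since its underlying map is the equivalence $1 \sm u^j \sm 1$. So the second map is null. Its cofiber is $K \sm U \sm Y$, where $K = W/\delta(S^m)$. Therefore
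$$ \Sigma^{m+1} U \sm Y \text{ \ is a retract of \ } K \sm U \sm Y.$$

Modeling $S^m$ by a finite simplicial set makes $W$ a finite $G$--CW complex, and its fixed subcomplex is exactly $\delta(S^m)$. So $K$ is built from the basepoint using finitely many cells $G/H \times D^i$, with $H$ a proper subgroup of $G$. It thus suffices to show that, for each such $H$, the object
$$ G/H_+ \sm U \sm Y \simeq G_+ \sm_H (U \sm Y)$$
lies in $\NN_G$. By induction, the restriction of $U \sm Y$ to $H$ lies in $\NN_H$. The functor $G_+ \sm_H (-)$ is exact and sends $H_+ \sm Z$ to $G_+ \sm Z$, so it carries $\NN_H$ into $\NN_G$.
\end{proof}

\section{The proofs of \thmref{Tate theorem} and its corollaries} \label{Tate thm section}

Since $n \geq 1$, the homology of $V$ is finite, so $V$ is a finite spectrum in the integral sense and \propref{Tate prop} applies to $v$.

The following lemma is standard. It comes from the Nilpotence Theorem in the form \cite[Thm.~3]{hs}: a self map of a $p$--local finite spectrum is nilpotent if it is nilpotent on $K(i)_*$ for all $0 \leq i < \infty$.

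\begin{lem} \label{invertible lemma}
If $Y$ is $T(n)$--local, then $v \sm 1_Y$ is an equivalence.
\end{lem}

\begin{proof}
Let $C$ be the cofiber of $v$. Then $K(n)_*(C^{\vee}) = 0$, so, by the K\"unneth formula, the self map $v \sm 1$ of $V \sm C^{\vee}$ is nilpotent on every $K(i)_*$. It is therefore nilpotent, and $T(n) \sm C^{\vee} \simeq *$. As $Y$ is local, $C \sm Y \simeq \Map(C^{\vee},Y) \simeq *$.
\end{proof}

\begin{proof}[Proof of \thmref{Tate theorem}]
By the lemma and \propref{Tate prop}, $V \sm t_G(Y) \simeq *$. Hence
$$ T(n) \sm t_G(Y) \simeq \hocolim_j \Sigma^{-jk} V \sm t_G(Y) \simeq *. \qedhere$$
\end{proof}

\begin{proof}[Proof of \corref{telescope cor}]
Both of the maps
$$ V \sm LS \ra T(n) \sm LS \leftarrow T(n)$$
are equivalences: the first by \lemref{invertible lemma}, and the second by the definition of $L$. So $t_G(T(n)) \simeq V \sm t_G(LS)$, which we have just seen to be contractible.
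\end{proof}

\begin{proof}[Proof of \corref{norm cor}]
Consider the composite
$$ Y_{hG} \ra (LY)_{hG} \xra{N(LY)} (LY)^{hG}.$$
The first map is a $T(n)_*$--isomorphism because homotopy colimits preserve these, and the second is one by \thmref{Tate theorem}. The target is local, being a homotopy limit of local spectra. So the composite induces an equivalence $L(Y_{hG}) \simeq (LY)^{hG}$. By naturality of the norm, this equivalence factors through $LN(Y)$, which therefore has a left inverse.
\end{proof}

\section{Polynomial functors and \propref{functor prop}} \label{polynomial section}

Recall that $P$ is $(d-1)$--excisive if it takes strongly cocartesian $d$--cubes to cartesian cubes, and that a cube of spectra is cartesian exactly when it is cocartesian. Let $\dd = \{1, \dots, d\}$, and let $\Pi: \Sp^d \ra \Sp$ be the product functor, which is also the wedge. The cube $I \mapsto \bigvee_{i \in I} X_i$, for $I \subseteq \dd$, is strongly cocartesian. Thus there is a natural equivalence
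\begin{equation} \label{cube eq}
P\Pi(X_1, \dots, X_d) \simeq \hocolim_{I \subsetneq \dd} P\Big(\bigvee_{i \in I} X_i\Big).
\end{equation}

If a functor $\lambda$ is left adjoint to a functor $\rho$, then precomposition with $\rho$ is left adjoint to precomposition with $\lambda$. In other words, for spectrum valued functors $Q$ and $R$,
\begin{equation} \label{adjoint eq}
\Nat(Q, R\lambda) \simeq \Nat(Q\rho, R).
\end{equation}
We use this twice. First, $\Delta$ is left adjoint to $\Pi$, so
$$\Nat(P, M\Delta) \simeq \Nat(P\Pi, M).$$
By (\ref{cube eq}), the right side is a homotopy limit of spectra of the form $\Nat(Q\pi_I, M)$, where $I \subsetneq \dd$ and $\pi_I: \Sp^d \ra \Sp^I$ is the projection. Second, $\pi_I$ has a left adjoint $\iota_I$, which inserts $*$ in the missing coordinates, so
$$ \Nat(Q\pi_I, M) \simeq \Nat(Q, M\iota_I).$$
This is contractible, as $M$ is reduced and $I \neq \dd$. \propref{functor prop} follows. \qed

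\section{Localization and the proof of \thmref{splitting theorem}} \label{splitting section}

\subsection{The proof}

We use Goodwillie's description of the layers of the tower (\cite[Thms.~3.5, 6.1]{goodwillie}; see also \cite[\S 6.1.4]{lurie}). For any homotopy functor $F: \Sp \ra \Sp$, there is a symmetric functor $M: \Sp^d \ra \Sp$, reduced and $1$--excisive in each variable, with a natural equivalence $D_dF \simeq (M\Delta)_{h\Sigma_d}$. No hypothesis about filtered colimits is needed. \corref{norm cor} converts this into
\begin{equation} \label{layer eq}
LD_dF \simeq (LM\Delta)^{h\Sigma_d}.
\end{equation}

Let $P = LP_{d-1}F$. Since $L$ is exact, $P$ is $(d-1)$--excisive and $LM$ is reduced. By (\ref{layer eq}) and \propref{functor prop},
$$ \Nat(P, LD_dF) \simeq \Nat(P, LM\Delta)^{h\Sigma_d} \simeq *.$$
The fibration sequence $LD_dF \ra LP_dF \ra P$ now shows that
$$ \Nat(P, LP_dF) \ra \Nat(P,P)$$
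is an equivalence. The space of sections is the fiber of the underlying map of spaces over the identity, and so is contractible. \qed

\subsection{A formula for the section} \label{formula subsection}

In \cite{kuhn}, functors are defined on the category of $S$--modules, and a natural map is a zigzag of strictly natural transformations. For readers who want the section in this form, we check that it is given by McCarthy's construction \cite{mccarthy}.

For a homotopy functor $E$, let $cE(X_1, \dots, X_d)$ be the total homotopy cofiber of the cube $I \mapsto E(\prod_{i \in I} X_i)$. The diagonal $X \ra X^d$ induces
$$ \theta_E: E(X) \ra cE(X, \dots, X)^{h\Sigma_d}.$$
These are point set constructions, natural in both $X$ and $E$.

We claim that $\theta_D$ is an equivalence for $D = LD_dF$. By (\ref{layer eq}) and the additivity of $LM$ in each variable,
$$ D(X_1 \times \dots \times X_d) \simeq \Big( \prod_{\phi: \dd \ra \dd} LM(X_{\phi(1)}, \dots, X_{\phi(d)}) \Big)^{h\Sigma_d}.$$
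Taking total cofibers commutes with homotopy fixed points, and deletes exactly the factors for which $\phi$ is not onto. The remaining factors are permuted freely and transitively by $\Sigma_d$. So projection to the factor $\phi = \mathrm{id}$ gives an equivalence of symmetric functors $cD \simeq LM$. Each coordinate of the diagonal is the identity, so this equivalence identifies $D \ra cD\Delta$, equivariantly, with the canonical map $(LM\Delta)^{h\Sigma_d} \ra LM\Delta$. The claim follows.

By (\ref{cube eq}), $c(LP_{d-1}F) \simeq *$, so $cD \ra c(LP_dF)$ is an equivalence. Thus $\theta_{LP_dF}$ restricts to an equivalence on $D$. Its homotopy fiber $Q$ therefore maps by an equivalence to $LP_{d-1}F$, and
$$ LP_{d-1}F(X) \xla{\ \sim\ } Q(X) \longrightarrow LP_dF(X)$$
is a section, natural in both $X$ and $F$.

\begin{thebibliography}{MNN}

\bibitem[AI]{ai} S.~Araki and K.~Iriye, \emph{Equivariant stable homotopy groups of spheres with involutions, I}, Osaka J. Math. \textbf{19} (1982), 1--55.

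\bibitem[Ba]{balderrama} W.~Balderrama, \emph{Kahn--Priddy theorems via the norm}, arXiv:2604.12679 (2026).

\bibitem[Bo]{bousfield} A.~K.~Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2391--2426.

\bibitem[CM]{cm} D.~Clausen and A.~Mathew, \emph{A short proof of telescopic Tate vanishing}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5413--5417.

\bibitem[Cr]{crabb} M.~C.~Crabb, \emph{$\Z/2$--homotopy theory}, London Math. Soc. Lecture Note Ser. \textbf{44}, 1980.

\bibitem[Gl]{glasman} S.~Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem[Go]{goodwillie} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[GS]{gs} J.~P.~C.~Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$--periodic complex oriented theories}, Math. Z. \textbf{222} (1996), 391--405.

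\bibitem[He]{heuts} G.~Heuts, \emph{Lie algebras and $v_n$--periodic spaces}, Ann. of Math. \textbf{193} (2021), 223--301.

\bibitem[HSm]{hs} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[HSa]{hovsad} M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3579--3585.

\bibitem[J]{jones} J.~D.~S.~Jones, \emph{Root invariants, cup--$r$--products and the Kahn--Priddy theorem}, Bull. London Math. Soc. \textbf{17} (1985), 479--483.

\bibitem[K1]{kuhn89} N.~J.~Kuhn, \emph{Morava $K$--theories and infinite loop spaces}, Lecture Notes in Math. \textbf{1370} (1989), 243--257.

\bibitem[K2]{kuhn} N.~J.~Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004), 345--370; arXiv:math/0307173.

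\bibitem[K3]{kuhn07} N.~J.~Kuhn, \emph{Goodwillie towers and chromatic homotopy: an overview}, Geom. Topol. Monogr. \textbf{10} (2007), 245--279.

\bibitem[L]{lurie} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MS]{ms} M.~Mahowald and P.~Shick, \emph{Root invariants and periodicity in stable homotopy theory}, Bull. London Math. Soc. \textbf{20} (1988), 262--266.

\bibitem[MNN]{mnn} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Mc]{mccarthy} R.~McCarthy, \emph{Dual calculus for functors to spectra}, Contemp. Math. \textbf{271} (2001), 183--215.

\bibitem[Mi]{miller} H.~Miller, \emph{On Jones's Kahn--Priddy theorem}, Lecture Notes in Math. \textbf{1418} (1990), 210--218.

\bibitem[NS]{ns} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

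\bibitem[S]{segal} G.~Segal, \emph{Operations in stable homotopy theory}, London Math. Soc. Lecture Note Ser. \textbf{11} (1974), 105--110.

\end{thebibliography}

\end{document}
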